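\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\Debt}{\mathsf{D}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Neg}{\mathsf{Neg}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PCc}{\mathsf{PC}^{\mathrm{ch}}}
\newcommand{\qr}{\mathsf{qr}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\dex}{\exists^{\downarrow}}
\newcommand{\dall}{\forall^{\downarrow}}
\newcommand{\monus}{\mathbin{\dot{-}}}
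\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fld}{fld}

\title{Deferred logic: a syntax for Shelah's logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a generative syntax with exactly the expressive power of Shelah's logic $\LL^1_\kappa$, for every $\kappa=\beth_\kappa$. Cartagena logic reaches $\LL^1_\kappa$ only after $\Delta$-closure. Our syntax uses \emph{deferred variables}, whose value may be postponed along a decreasing sequence of ordinals. For a strong limit cardinal $\lambda>\omega$ of countable cofinality, the same formation rules give a logic with interpolation between $\LL_{\lambda^+\omega}$ and $\LL_{\lambda^+\lambda}$, which solves a problem of Shelah. We also show that the game defining $\LL^1_\kappa$ is not transitive, that it nevertheless characterizes elementary equivalence, and that the Union Lemma for elementary chains fails in $\LL^1_\kappa$.
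\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{From an approximation to an exact syntax}

Interpolation is rare among extensions of first order logic, and characterizations in the style of Lindström are rarer still. For each $\kappa=\beth_\kappa$, Shelah \cite{Sh} found a logic $\LL^1_\kappa$ between $\LL_{\kappa\omega}$ and $\LL_{\kappa\kappa}$ that has both. Its sentences, however, are classes of structures, namely those invariant under a certain \emph{delayed game}. They are not built from atomic formulas by formation rules.

Kivimäki, Väänänen and Villaveces \cite{KVV} came closest to supplying such rules. Their Cartagena logic $\LL^c_\kappa$ has a generative syntax, and they prove
\[
\LL^c_\kappa<\LL^1_\kappa=\Delta(\LL^c_\kappa).
\]
They leave open the problem of a syntax for $\LL^1_\kappa$ itself. Unpublished work of Väänänen and Veličković on an equivalent logic with a syntax is mentioned in \cite{DV}, but their later paper \cite{VV} and the survey \cite{Va} both present the problem as open.

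A related question concerns a strong limit cardinal $\lambda>\omega$ of countable cofinality. Chang \cite{Ch} showed that valid implications of $\LL_{\lambda^+\omega}$ have interpolants in $\LL_{\lambda^+\lambda}$. Shelah \cite[Problem 1.4]{Sh} asked whether some logic between these two has interpolation. Džamonja and Väänänen \cite{DV} gave a partial answer using Karp's chain logic \cite{Ka,Cu}, which requires changing the notion of a model.

One construction answers both questions. The results are as follows.
\begin{itemize}
\item We define \emph{deferred logic}. It adds to the usual infinitary operations two atomic formulas and two quantifiers, subject to one condition on the polarity of variables. Each new quantifier abbreviates a disjunction followed by a single block of ordinary existential quantifiers.
\item Its level $\LL^d_{\lambda^+\lambda}$ lies between $\LL_{\lambda^+\omega}$ and $\LL_{\lambda^+\lambda}$ and has interpolation over ordinary structures (Theorem \ref{interpolation}).
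\item Its level $\LL^d_\kappa$ is equivalent to $\LL^1_\kappa$ (Theorem \ref{main}). This is the main theorem.
\item The definition of $\LL^1_\kappa$ takes the transitive closure of the relation given by the delayed game. Shelah remarks in the introduction of \cite{Sh} that this relation is not an equivalence relation, while \cite{KVV} and \cite{VV} record its transitivity as unknown. We give a counterexample (Proposition \ref{nontrans}), and show that the transitive closure is nevertheless not needed for elementary equivalence (Corollary \ref{gamesyntax}).
\item Cartagena logic satisfies the Union Lemma for countable elementary chains, and \cite{KVV} notes that this is not known for $\LL^1_\kappa$. We show that it fails for $\LL^1_\kappa$, and for every logic with interpolation between $\LL_{(2^{\aleph_0})^+\omega}$ and $\LL^1_\kappa$ (Theorem \ref{nounion}).
\end{itemize}

Several ideas are borrowed. Delays measured by ordinals, and the fact that delays below $\omega^2$ can be composed, are due to Väänänen and Veličković \cite{VV}, who use them in a game between two structures. Our polarity condition is modelled on the upwards and downwards correctness of \cite{KVV} and on the topological language $L_t$ \cite{FZ}. The Separation Theorem \ref{separation} follows Vaught's method of approximating game sentences \cite{Vau}, which Makkai \cite{Ma} extended to strong limit cardinals of countable cofinality. What is added here is the use of delays as \emph{values of variables}. This makes the approximations independent of the choice of a chain.

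\subsection*{Organization of the paper and notation}

Section \ref{secdef} recalls the delayed game and defines the syntax. Section \ref{secmt} proves invariance, separation and interpolation. Section \ref{secexp} identifies deferred logic with $\LL^1_\kappa$ and gives the two counterexamples. The proofs do not depend on results of the papers cited above.

Throughout, $\kappa=\beth_\kappa$, the cardinal $\lambda$ is an uncountable strong limit of countable cofinality, $\theta$ is an infinite cardinal, and $\cont=2^{\aleph_0}$. There are unboundedly many such $\lambda$ below $\kappa$. As in \cite{KVV}, $\LL_{\kappa\kappa}$ means $\bigcup_{\theta<\kappa}\LL_{\theta^+\theta^+}$, and similarly for $\LL_{\kappa\omega}$. The symbols $\leq$ and $\equiv$ between logics compare the classes defined by sentences.

Structures are nonempty. Signatures consist of relation symbols of finite positive arity, with constants and functions coded by their graphs. A \emph{literal} is an atomic or negated atomic first order formula. We write $\fld(\pi)=\dom(\pi)\cup\ran(\pi)$ and $m\monus n=\max\{m-n,0\}$.

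\section{Definition of deferred logic}\label{secdef}

\subsection{Delayed game}

We use the presentation of Shelah's game in \cite{KVV}, except that our subscript is a non-strict bound on the size of moves.

\begin{de}[Delayed game $\DG^\beta_\theta$]
Let $M$ and $N$ be structures of the same signature, regarded as disjoint. A \emph{state} is a triple $(\alpha,\pi,h)$ consisting of an ordinal $\alpha$, called the \emph{clock}, a partial isomorphism $\pi$ from $M$ to $N$, and a partial \emph{height function} $h$ from $M\cup N$ to $\omega$ with
\[
h^{-1}\{0\}\subseteq\fld(\pi)\subseteq\dom(h).
\]
The game $\DG^\beta_\theta(M,N)$ starts at $(\beta,\emptyset,\emptyset)$. A round played at $(\alpha,\pi,h)$ has two steps.
\begin{enumerate}
\item Player I chooses $\alpha'<\alpha$ and a subset $B$ of $M$ or of $N$ with $|B|\leq\theta$.
\item Player II chooses the next state $(\alpha',\pi',h')$, so that $\pi\subseteq\pi'$, $B\cup\dom(h)\subseteq\dom(h')$, and $h'(a)=h(a)\monus1$ for $a\in\dom(h)$.
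\end{enumerate}
A player with no legal move loses. A state is \emph{winning} if II has a winning strategy from it, and II \emph{wins} the game if the starting state is winning. Rounds are numbered from $0$.
\end{de}

\begin{de}[Shelah \cite{Sh}]
For $|\tau|<\kappa$, a $\tau$-sentence of $\LL^1_\kappa$ is a class $\KK$ of $\tau$-structures for which there are $\beta,\theta<\kappa$ such that $M\in\KK\iff N\in\KK$ whenever II wins $\DG^\beta_\theta(M,N)$. In a larger signature, the sentences are those of its subsignatures of size $<\kappa$.
\end{de}

\subsection{Syntax of deferred logic}

There are two kinds of variables. \emph{Standard variables} $x,y,\dots$ range over a structure $M$. \emph{Deferred variables} $u,v,\dots$ range over the following larger set.

\begin{de}
A \emph{debt} is an ordinal $\gamma$ with $0<\gamma<\omega^2$. Let $M^*$ be the disjoint union of $M$ and the set of debts. We reserve the word \emph{element} for members of $M$. Put $\|a\|=0$ for an element $a$ and $\|\gamma\|=\gamma$ for a debt $\gamma$. For $a,b\in M^*$, let
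\[
a\lhd b\quad:\iff\quad \|a\|<\|b\|\ \text{ or }\ a=b\in M.
\]
\end{de}

A step down along $\lhd$ leaves an element unchanged, and replaces a debt by a smaller debt or by an arbitrary element. Any infinite sequence of steps therefore settles on an element.

We define formulas together with the sets $\Pos(\phi)$ and $\Neg(\phi)$ of deferred variables having a positive, respectively negative, free occurrence in $\phi$.

\begin{de}[Deferred logic]\label{syntax}
Let $\mu\geq\nu$ be infinite cardinals. The formulas of $\LL^d_{\mu\nu}$ are generated by the following rules.
\begin{enumerate}
\item Atomic first order formulas in standard variables are formulas, with $\Pos=\Neg=\emptyset$.
\item If $x$ is standard and $u$ is deferred, then $x\lhd u$ and $\Debt(u)$ are atomic formulas, with $\Pos=\{u\}$ and $\Neg=\emptyset$.
\item If $\phi$ is a formula, so is $\neg\phi$. The sets $\Pos$ and $\Neg$ are interchanged.
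\item If $\Phi$ is a set of $<\mu$ formulas, then $\bigwedge\Phi$ is a formula. Its sets $\Pos$ and $\Neg$ are the unions of those of the conjuncts.
\item If $\phi$ is a formula and $x$ is standard, then $\exists x\,\phi$ is a formula, with the same $\Pos$ and $\Neg$.
\item If $\phi$ is a formula and $\bar u$ is a set of $<\nu$ deferred variables \emph{disjoint from $\Neg(\phi)$}, then
\[
\exists\bar u\,\phi\qquad\text{and}\qquad\dex\bar u\,\phi
\]
are formulas. Both have the same set $\Neg$ as $\phi$, while
\[
\Pos(\exists\bar u\,\phi)=\Pos(\phi)\setminus\bar u,\qquad\Pos(\dex\bar u\,\phi)=\Pos(\phi)\cup\bar u.
\]
\end{enumerate}
A \emph{sentence} is a formula with no free standard variables and with $\Pos=\Neg=\emptyset$. Finally,
\[
\LL^d_\kappa:=\bigcup_{\theta<\kappa}\LL^d_{\theta^+\theta^+}=\bigcup_{\lambda<\kappa}\LL^d_{\lambda^+\lambda}.
\]
\end{de}

The operations $\bigvee$, $\to$ and $\forall$ are the usual abbreviations, and $\dall\bar u$ stands for $\neg\dex\bar u\neg$. Thus $\forall\bar u\,\phi$ and $\dall\bar u\,\phi$ may be formed when $\bar u$ is disjoint from $\Pos(\phi)$. The \emph{quantifier rank} $\qr(\phi)$ is defined as usual, each of $\exists x$, $\exists\bar u$ and $\dex\bar u$ adding $1$.

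\begin{de}[Semantics]
An assignment $s$ in $M$ maps standard variables into $M$ and deferred variables into $M^*$. The new clauses of the truth definition are:
\begin{enumerate}
\item $M\models (x\lhd u)[s]$ iff $s(x)\lhd s(u)$, that is, $s(u)$ is a debt or equals $s(x)$.
\item $M\models\Debt(u)[s]$ iff $s(u)$ is a debt.
\item $M\models\exists\bar u\,\phi[s]$ iff $M\models\phi[s']$ for some $s'$ that agrees with $s$ outside $\bar u$.
\item $M\models\dex\bar u\,\phi[s]$ iff $M\models\phi[s']$ for some $s'$ that agrees with $s$ outside $\bar u$ and has $s'(u)\lhd s(u)$ for all $u\in\bar u$.
\end{enumerate}
\end{de}

\begin{rmk}
The formula $\dex\bar u\,\phi(\bar u)$ is the bounded quantification $(\exists\bar u'\lhd\bar u)\,\phi(\bar u')$, which is why $\bar u$ stays free in it. Without the polarity condition we could write $\exists\bar u\,(\bigwedge_{u\in\bar u}\neg\Debt(u)\wedge\cdots)$ and recover the ordinary long quantifier.
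\end{rmk}

\begin{ex}
Let $\bar u=\{u_i:i<\omega_1\}$, and define by recursion
\[
\phi_\alpha:=\bigwedge_{i<j<\omega_1}\exists x\exists y\,(x\lhd u_i\wedge y\lhd u_j\wedge x\neq y)\ \wedge\ \bigwedge_{\gamma<\alpha}\dex\bar u\,\phi_\gamma.
\]
Then $\exists\bar u\,\phi_{\omega^2}$ says that the universe is uncountable. Distinct elements clearly witness it. Conversely, given $s$, let $\gamma(s)$ be the least ordinal that equals $\|s(u_i)\|$ for uncountably many $i$. If $s$ satisfies $\phi_\alpha$ and $0<\gamma(s)<\alpha$, then some $s'$ with $\gamma(s')<\gamma(s)$ satisfies $\phi_{\gamma(s)}$. After finitely many such steps, uncountably many $u_i$ have elements as values, and these are distinct.
\end{ex}

\subsection{Chain models and projection to $\LL_{\lambda^+\lambda}$}

Karp's chain models \cite{Ka} will serve as a tool.

\begin{de}
A \emph{chain model} $(M,\CC)$ is a structure $M$ with a sequence $\CC=(C_n)_{n<\omega}$ of sets $C_0\subseteq C_1\subseteq\cdots$ whose union is $M$. A set is \emph{bounded} if it is contained in some $C_n$. Truth in $(M,\CC)$, for formulas of $\LL_{\mu\nu}$ or $\LL^d_{\mu\nu}$, is defined as in $M$, except that at each quantifier the elements assigned to the quantified variables must form a bounded set.

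We identify $M$ with the chain model in which every $C_n$ is $M$. A sentence is \emph{chain-independent} (cf.\ \cite{DV}) if it has the same truth value in $(M,\CC)$ as in $M$, for every chain model $(M,\CC)$.
\end{de}

\begin{prop}\label{projection}
For every sentence $\phi$ of $\LL^d_{\lambda^+\lambda}$ there is a sentence $\phi^\circ$ of $\LL_{\lambda^+\lambda}$, in the same signature, that is equivalent to $\phi$ in all chain models.
\end{prop}

\begin{proof}
Let $d$ be a function from the deferred variables to $\omega^2$. We define a formula $\phi^d$ in which the variables $u$ with $d(u)=0$ are treated as standard. If $d(u)=0$, translate $x\lhd u$ as $x=u$ and $\Debt(u)$ as $\bot$. If $d(u)>0$, translate both as $\top$. The translation fixes the other atomic formulas and commutes with $\neg$, $\bigwedge$ and $\exists x$. Finally, let
\begin{align*}
(\exists\bar u\,\phi)^d&:=\bigvee_{d'}\exists\{u\in\bar u:d'(u)=0\}\ \phi^{d'},\\
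(\dex\bar u\,\phi)^d&:=\bigvee_{d'}\exists\{u\in\bar u:d'(u)=0<d(u)\}\ \phi^{d'}.
\end{align*}
In both lines $d'$ agrees with $d$ outside $\bar u$. In the second we also require that $d'(u)<d(u)$ or $d'(u)=d(u)=0$, for each $u\in\bar u$. There are at most $2^{|\bar u|+\aleph_0}<\lambda$ disjuncts. By induction, $\phi$ and $\phi^d$ have the same truth value under any assignment $s$ of the free variables whose elements form a bounded set and which satisfies $\|s(u)\|=d(u)$. For a sentence, let $\phi^\circ:=\phi^d$ with any $d$.
\end{proof}

\section{Model theory of deferred logic}\label{secmt}

\subsection{Invariance}

We first show that winning states preserve formulas. Carrying a witness from one structure to the other costs one extra finite delay. The debts absorb this cost, because $\gamma<\omega^2$ implies $\omega+\gamma<\omega^2$.

We extend the delayed game to chain models by requiring that $\dom(\pi)$ and $\ran(\pi)$ be bounded in every state. For ordinary structures this changes nothing.

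\begin{de}
Let $p=(\alpha,\pi,h)$ be a state, $a\in M^*$ and $b\in N^*$. Write $a\to_pb$ if one of the following holds:
\begin{enumerate}
\item[(a)] $a\in\dom(\pi)$ and $b=\pi(a)$;
\item[(b)] $a\in M\cap\dom(h)$, $b$ is a debt, and $b\geq h(a)$;
\item[(c)] $a$ and $b$ are debts, and $b\geq\omega+a$.
\end{enumerate}
The relation $a\leftarrow_pb$ is defined symmetrically, interchanging $(M,a)$ with $(N,b)$ and replacing $\pi$ by $\pi^{-1}$.
\end{de}

Both relations persist when $p$ is replaced by a later state of the play.

\begin{lem}[Invariance Lemma]\label{invariance}
Let $M$ and $N$ be chain models and $\phi$ a formula of $\LL^d_{\theta^+\theta^+}$. Let $p=(\alpha,\pi,h)$ be a winning state in the game with moves of size $\leq\theta$, where $\alpha\geq(\omega+1)\cdot\qr(\phi)$. Let $s$ and $t$ be assignments in $M$ and $N$ such that
\begin{enumerate}
\item $\pi(s(x))=t(x)$ for every free standard variable $x$ of $\phi$,
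\item $s(u)\to_pt(u)$ for every $u\in\Pos(\phi)$,
\item $s(u)\leftarrow_pt(u)$ for every $u\in\Neg(\phi)$.
\end{enumerate}
If $M\models\phi[s]$, then $N\models\phi[t]$.
\end{lem}

\begin{proof}
We use induction on $\phi$, for all $M,N,p,s,t$ at once. First order atomic formulas and conjunctions are immediate. For a negation, apply the induction hypothesis with $M$ and $N$ interchanged.

\medskip
\noindent\textbf{Case 1:} $\phi$ is $x\lhd u$ or $\Debt(u)$.

If $t(u)$ is a debt, then $N\models\phi[t]$. Otherwise (a) applies, so $t(u)=\pi(s(u))$, and $\phi$ has the same truth value on both sides.

\medskip
\noindent\textbf{Case 2:} $\phi$ is $\exists x\,\psi$.

Let $\delta=(\omega+1)\cdot\qr(\psi)$, so that $\alpha>\delta+\omega$. Let I play $\{a\}$ with clock $\delta+\omega$, where $a$ is a witness in $M$. The winning strategy of II gives $a$ some height $n$. Let I play $\emptyset$ for $n$ more rounds, with clocks $\delta+n-1,\dots,\delta$. We reach a winning state with clock $\geq\delta$ whose map is defined at $a$. By the induction hypothesis, the image of $a$ is a witness in $N$.

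\medskip
\noindent\textbf{Case 3:} $\phi$ is $\exists\bar u\,\psi$ or $\dex\bar u\,\psi$.

Let $s'$ witness $M\models\phi[s]$. Let I play the set of elements among the $s'(u)$, $u\in\bar u$, with clock $\delta=(\omega+1)\cdot\qr(\psi)$. Let $q=(\delta,\pi',h')$ be a winning reply. Let $t'$ agree with $t$ outside $\bar u$, and for $u\in\bar u$ put
\[
t'(u):=\begin{cases}
\pi'(s'(u))&\text{if }s'(u)\in\dom(\pi'),\\
h'(s'(u))&\text{if }s'(u)\in M\setminus\dom(\pi'),\\
\omega+s'(u)&\text{if }s'(u)\text{ is a debt.}
\end{cases}
\]
The value in the second line is a debt, since elements of height $0$ lie in $\fld(\pi')$. The elements among the new values lie in the bounded set $\ran(\pi')$. We have $s'(u)\to_qt'(u)$ for $u\in\bar u$, and nothing more is required of these variables because $\bar u\cap\Neg(\psi)=\emptyset$. The hypotheses on the other variables persist from $p$ to $q$. Hence $N\models\psi[t']$, which settles the case of $\exists\bar u$.

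For $\dex\bar u$ we must also check that $t'(u)\lhd t(u)$ for $u\in\bar u$. We know that $s'(u)\lhd s(u)$, and that $s(u)\to_pt(u)$ because $u\in\Pos(\phi)$.
\begin{itemize}
\item Under (a), $s'(u)=s(u)$, and so $t'(u)=t(u)\in N$.
\item Under (b), $s'(u)=s(u)$ and $t(u)$ is a debt. Either $t'(u)$ is an element, or $t'(u)=h(s(u))-1<t(u)$.
\item Under (c), either $\|t'(u)\|<\omega\leq t(u)$, or $t'(u)=\omega+s'(u)<\omega+s(u)\leq t(u)$.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{sound}
$\LL^d_\kappa\leq\LL^1_\kappa$. Moreover, every sentence of deferred logic is chain-independent.
\end{cor}

\begin{proof}
Let $\phi$ be a sentence of $\LL^d_{\theta^+\theta^+}$. It uses at most $\theta$ symbols, and $\beta:=(\omega+1)\cdot\qr(\phi)<\theta^+$. By Lemma \ref{invariance}, two chain models agree on $\phi$ whenever II wins $\DG^\beta_\theta$ between them. This gives the first statement.

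For the second, it suffices to show that II wins between $(M,\CC)$ and a copy of $M$ with the constant chain. Let $\lev(a)$ be the least $n$ with $a\in C_n$. In round $n$ she plays the copying map restricted to $C_n$, and gives every element $a$ and its copy the height $\lev(a)\monus n$. These moves are always legal.
\end{proof}

\subsection{Separation Theorem}

Fix a signature $\tau$ of size $\leq\lambda$ and a unary predicate $P\notin\tau$. If the signature of $M$ contains $\tau\cup\{P\}$ and $P^M\neq\emptyset$, let $M^P$ be the $\tau$-structure induced on $P^M$. For a sentence $\phi$ in such a signature, put
\begin{align*}
\PC(\phi)&:=\{M^P:M\models\phi\},\\
\PCc(\phi)&:=\{M^P:(M,\CC)\models\phi\text{ for some }\CC\}.
\end{align*}
Both are isomorphism-closed classes of ordinary $\tau$-structures.

\begin{thm}[Separation Theorem]\label{separation}
Let $\phi_0$ and $\phi_1$ be sentences of $\LL_{\lambda^+\lambda}$ with $\PCc(\phi_0)\cap\PCc(\phi_1)=\emptyset$. Then some $\tau$-sentence of $\LL^d_{\lambda^+\lambda}$ is true in every member of $\PC(\phi_0)$ and false in every member of $\PC(\phi_1)$.
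\end{thm}

\begin{proof}
The separating sentence will say that a Henkin construction of a chain model of $\phi_0$ can be kept going for a long time, with its elements delivered through deferred variables. We set up this construction and then prove four claims.

We may assume that $\phi_0$ and $\phi_1$ are written with $\neg,\bigwedge,\exists$ in a common signature $\tau'$ of size $\leq\lambda$. Fix infinite cardinals $\lambda_n$ with supremum $\lambda$ and $2^{\lambda_n}\leq\lambda_{n+1}$. Put $\lambda_{-1}=0$ and $J_n=\lambda_n\setminus\lambda_{n-1}$. Partition $\lambda$ into sets $I_0,I_1,I_2$, each meeting every $J_n$ in a set of size $\lambda_n$, and let $I=I_0\cup I_1$.

Let $F$ consist of the subformulas of $\phi_0$ and $\phi_1$ and of all $\tau'$-literals in the variables $x_0,x_1,\dots$. Then $|F|\leq\lambda$, and each member of $F$ has $<\lambda$ free variables. Write $F$ as an increasing union of sets $F_n$ of size $\leq\lambda_n$, so that each member of $F_n$ has at most $\lambda_n$ free variables and its outermost quantifier block, if it begins with one, has length $\leq\lambda_n$.

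An \emph{$n$-instance} over $X\subseteq\lambda_n$ is a pair $(\eta,e)$, where $\eta\in F_n$ and $e$ maps the free variables of $\eta$ into $X$. There are at most $2^{\lambda_n}$ of them. Let $M$ be a $\tau'$-structure and $a:X\to M$. The \emph{$n$-type} $p$ of $a$ in $M$ records:
\begin{itemize}
\item the set $X$, which we denote by $X(p)$;
\item for each $n$-instance $(\eta,e)$ over $X$, a mark \emph{true} or \emph{false}, according to whether $M\models\eta[a\circ e]$;
\item for each such instance in which $\eta$ is a false conjunction, the least $m$ such that some conjunct in $F_m$ is false under $a\circ e$.
\end{itemize}
There are at most $2^{2^{\lambda_n}}<\lambda$ many $n$-types.

An \emph{approximation} in $M$ is a finite sequence $a_0\subseteq\dots\subseteq a_{n-1}$, where $a_m$ is a partial function from $\lambda_m$ to $M$, such that:
\begin{enumerate}
\item[(i)] for $i\in\dom(a_m)$, we have $a_m(i)\in P^M$ iff $i\in I$;
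\item[(ii)] if $m+1<n$ and an $m$-instance $(\exists\bar y\,\eta,e)$ over $\dom(a_m)$ is true under $a_m\circ e$, then it has a witnessing tuple in $\ran(a_{m+1})$.
\end{enumerate}
We put $a_{-1}=\emptyset$. Counting instances gives the following.
\begin{itemize}
\item[($*$)] For each approximation of length $n$ there is $W\subseteq M$ with $|W|\leq\lambda_n$ such that the approximation is continued by every partial function $a_n\supseteq a_{n-1}$ on $\lambda_n$ that satisfies (i) and has $W\subseteq\ran(a_n)$.
\end{itemize}
For $\varepsilon\in\{0,1\}$, let $T_\varepsilon$ be the tree consisting of the empty sequence and of the sequences $(p_m)_{m<n}$ for which there is an approximation in a model of $\phi_\varepsilon$ such that $p_m$ is the $m$-type of $a_m$ for all $m<n$.

\begin{claim*}[\textbf{A}]
Let $(p_n)_{n<\omega}$ be a branch of $T_\varepsilon$ with $X:=\bigcup_nX(p_n)\neq\emptyset$. There are a chain model $(A,\CC)$ and a surjection $c:X\to A$ such that, for every $n$-instance $(\eta,e)$ over $X(p_n)$,
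\[
(A,\CC)\models\eta[c\circ e]\iff p_n\text{ marks }(\eta,e)\text{ true}.
\]
In particular $(A,\CC)\models\phi_\varepsilon$ and $P^A=c[X\cap I]$.
\end{claim*}

\begin{proof}[Proof of Claim (A)]
Every finite part of the branch is realized in a single model. Thus a pair $(\eta,e)$, with $\eta\in F$ and $e$ mapping into some $X(p_n)$, is marked by all sufficiently late types, and all its marks agree. For the same reason, the equations marked true define an equivalence relation on $X$ that respects the marks of atomic formulas. Let $A$ be the quotient, with relations given by the marks. Let $c$ be the quotient map and $C_n=c[X(p_n)]$.

We prove the equivalence by induction on $\eta$. Atomic formulas and negations are clear. If a conjunction is marked true, so is each conjunct. Suppose that it is marked false by $p_n$, with recorded number $m$. In a model realizing the branch up to level $\max\{m,n\}$, some conjunct in $F_m$ is false. That conjunct is then marked false.

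If $(\exists\bar y\,\eta',e)$ is marked true by $p_n$, take a model realizing the branch up to a level $m>n$ with $\eta'\in F_m$. By (ii), some extension $e'$ of $e$ into $X(p_{n+1})$ has $(\eta',e')$ marked true. This gives a bounded witness in $A$. Conversely, a bounded witness in $A$ lifts to an extension $e'$ of $e$ into some $X(p_m)$. By induction $(\eta',e')$ is marked true. Realizing a long enough part of the branch shows that $(\exists\bar y\,\eta',e)$ is marked true.
\end{proof}

Let $S$ be the tree of finite sequences $(p_m,q_m,g_m)_{m<n}$ such that:
\begin{enumerate}
\item[(S1)] $(p_m)_{m<n}\in T_0$ and $(q_m)_{m<n}\in T_1$.
\item[(S2)] $g_m:I\cap\lambda_m\to\omega^2$. For $m+1<n$ and $i\in I\cap\lambda_m$, either $g_{m+1}(i)<g_m(i)$ or both values are $0$.
\item[(S3)] $g_m^{-1}\{0\}\subseteq X(p_m)\cap X(q_m)$, and each $m$-instance of a $\tau$-literal over $g_m^{-1}\{0\}$ that is marked true by $p_m$ is marked true by $q_m$.
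\end{enumerate}

\begin{claim*}[\textbf{B}]
The tree $S$ has no infinite branch.
\end{claim*}

\begin{proof}[Proof of Claim (B)]
Along an infinite branch, every $i\in I$ has $g_m(i)=0$ for all large $m$. Claim (A) gives chain models of $\phi_0$ and $\phi_1$, with underlying structures $A_0,A_1$ and surjections $c_0,c_1$ that are both defined on $I$. By (S3), the correspondence $c_0(i)\mapsto c_1(i)$, $i\in I$, preserves all $\tau$-literals, including equations and their negations. It is therefore an isomorphism from $A_0^P$ onto $A_1^P$. This contradicts the hypothesis of the theorem.
\end{proof}

As $|S|\leq\lambda$, there is a rank function $\rho:S\to\lambda^+$, with $\rho(z')<\rho(z)$ whenever $z'$ properly extends $z$.

We now write down the sentence. Take deferred variables $u_i$ for $i\in I$ and $v_i$ for $i\in I_0$. Let $\bar u_n$ and $\bar v_n$ be the sets of those with index in $J_n$, and let $\bar u_{<n}$ and $\bar v_{<n}$ be the sets of those with index below $\lambda_{n-1}$. For an $n$-type $p$, let $\chi_p$ be the conjunction of the following formulas:
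\begin{enumerate}
\item[($\chi$1)] $\forall x\,(x\lhd v_i\to x\lhd u_i)$, for $i\in I_0\cap\lambda_n$;
\item[($\chi$2)] $\Debt(u_i)$, for $i\in(I\cap\lambda_n)\setminus X(p)$;
\item[($\chi$3)] $\exists y_1\dots\exists y_k\,\bigl(\eta\wedge\bigwedge_{j}y_j\lhd u_{e(y_j)}\bigr)$, for each $n$-instance $(\eta,e)$ over $X(p)\cap I$ that is marked true by $p$, where $\eta$ is a $\tau$-literal with variables $y_1,\dots,y_k$.
\end{enumerate}
For $\alpha<\lambda^+$ and $\bar p\in T_0$ of length $n$, define by recursion on $\alpha$
\[
\psi^\alpha_{\bar p}:=\bigwedge_{\alpha'<\alpha}\ \dall\bar v_{<n}\ \forall\bar v_n\ \dex\bar u_{<n}\ \exists\bar u_n\bigvee_{p\,:\,\bar p^\frown p\in T_0}\bigl(\chi_p\wedge\psi^{\alpha'}_{\bar p^\frown p}\bigr).
\]
The $u_i$ occur only positively and the $v_i$ only negatively. Conjunctions and disjunctions have size $\leq\lambda$, and quantifier blocks have size $<\lambda$. So $\psi^\alpha_{\bar p}$ is a $\tau$-formula of $\LL^d_{\lambda^+\lambda}$, with free variables in $\bar u_{<n}\cup\bar v_{<n}$. In particular, $\psi^\alpha_\emptyset$ is a sentence.

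\begin{claim*}[\textbf{C}]
If $M\models\phi_0$ and $P^M\neq\emptyset$, then $M^P\models\psi^\alpha_\emptyset$ for every $\alpha<\lambda^+$.
\end{claim*}

\begin{proof}[Proof of Claim (C)]
Say that an assignment $s$ in $M^P$ \emph{fits} an approximation $(a_m)_{m<n}$ in $M$ if the following hold for $i<\lambda_{n-1}$:
\begin{itemize}
\item $s(u_i)=s(v_i)$ if $i\in I_0$, and $s(u_i)$ is an element if $i\in I_1$;
\item if $i\in I$, then $a_{n-1}(i)$ is defined exactly when $s(u_i)$ is an element, and in that case the two are equal.
\end{itemize}
We show by induction on $\alpha$ that $M^P\models\psi^\alpha_{\bar p}[s]$ whenever $s$ fits an approximation with types $\bar p$.

Let $\alpha'<\alpha$, and let values $s'(v_i)$ be given for the quantifiers $\dall\bar v_{<n}\forall\bar v_n$. Take $W$ as in ($*$). For $i\in I_0\cap\lambda_n$, put $s'(u_i)=s'(v_i)$. For $i\in I_1\cap\lambda_{n-1}$, put $s'(u_i)=s(u_i)$. For $i\in I_1\cap J_n$, choose elements $s'(u_i)\in P^M$ that include all of $W\cap P^M$. These values are allowed by $\dex\bar u_{<n}\exists\bar u_n$.

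For $i\in I\cap\lambda_n$, put $a_n(i)=s'(u_i)$ whenever this is an element. On $I_2$, let $a_n$ extend $a_{n-1}$ by listing $W\setminus P^M$ with indices from $I_2\cap J_n$. By ($*$), $a_n$ continues the approximation, and $s'$ fits the result. Let $p$ be the $n$-type of $a_n$. Then $s'$ satisfies $\chi_p$ by construction, and it satisfies $\psi^{\alpha'}_{\bar p^\frown p}$ by the induction hypothesis.
\end{proof}

\begin{claim*}[\textbf{D}]
If $N\models\phi_1$ and $P^N\neq\emptyset$, then $N^P\not\models\psi^{\rho(\emptyset)+1}_\emptyset$.
\end{claim*}

\begin{proof}[Proof of Claim (D)]
Suppose otherwise. We construct an infinite branch of $S$. At stage $n$ we have a node $z_n=(p_m,q_m,g_m)_{m<n}$, an approximation $(b_m)_{m<n}$ in $N$ with types $(q_m)_{m<n}$, an ordinal $\alpha_n>\rho(z_n)$, and an assignment $s_n$ with $N^P\models\psi^{\alpha_n}_{(p_m)_{m<n}}[s_n]$. For $i<\lambda_{n-1}$ we require:
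\begin{itemize}
\item if $i\in I$, then $g_{n-1}(i)=\|s_n(u_i)\|$;
\item if $i\in I_0$, then $s_n(v_i)$ is an element and equals $b_{n-1}(i)$;
\item if $i\in I_1$, then $b_{n-1}(i)$ is defined exactly when $s_n(u_i)$ is an element, and in that case the two are equal.
\end{itemize}
Stage $0$ is given by our supposition.

At stage $n$, take $W$ as in ($*$) for $(b_m)_{m<n}$, and consider the conjunct with index $\alpha_{n+1}:=\rho(z_n)$. For $\dall\bar v_{<n}$ keep the old values, which is allowed because they are elements. For $\forall\bar v_n$ choose elements of $P^N$ that include all of $W\cap P^N$. The existential quantifiers and the disjunction then provide $s_{n+1}$ and $p_n$ with $(p_m)_{m\leq n}\in T_0$ and
\[
N^P\models\bigl(\chi_{p_n}\wedge\psi^{\alpha_{n+1}}_{(p_m)_{m\leq n}}\bigr)[s_{n+1}].
\]
The three requirements now determine $g_n$, and they determine $b_n$ on $I$. On $I_2$, let $b_n$ extend $b_{n-1}$ by listing $W\setminus P^N$ with indices from $I_2\cap J_n$. Steps along $\lhd$ do not change elements, so $b_n\supseteq b_{n-1}$. By ($*$), $b_n$ continues the approximation. Let $q_n$ be its $n$-type.

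Condition (S1) holds for the extended node $z_{n+1}$, and (S2) holds by the meaning of $\dex$. For (S3), suppose that $g_n(i)=0$. Then $i\in X(p_n)$ by ($\chi$2). Also $b_n(i)=s_{n+1}(u_i)$, by definition if $i\in I_1$ and by ($\chi$1) if $i\in I_0$. In particular $i\in X(q_n)$. By ($\chi$3), each instance $(\eta,e)$ of a $\tau$-literal over $g_n^{-1}\{0\}$ that $p_n$ marks true satisfies $N\models\eta[b_n\circ e]$, so $q_n$ marks it true.

Thus $z_{n+1}\in S$, and $\rho(z_{n+1})<\rho(z_n)=\alpha_{n+1}$. The construction continues through all $n<\omega$, contradicting Claim (B).
\end{proof}

By Claims (C) and (D), the sentence $\psi^{\rho(\emptyset)+1}_\emptyset$ separates the two classes.
\end{proof}

\subsection{Interpolation}

We can now answer Problem 1.4 of \cite{Sh}. To apply Theorem \ref{separation} to reducts without relativization, we tacitly add the conjunct $\forall x\,P(x)$ to both sentences, with $P$ a new symbol.

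\begin{thm}\label{interpolation}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality.
\begin{enumerate}
\item $\LL_{\lambda^+\omega}\leq\LL^d_{\lambda^+\lambda}\leq\LL_{\lambda^+\lambda}$.
\item $\LL^d_{\lambda^+\lambda}$ has interpolation.
\item Up to equivalence, the sentences of $\LL^d_{\lambda^+\lambda}$ are exactly the chain-independent sentences of $\LL_{\lambda^+\lambda}$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) follows from Definition \ref{syntax} and Proposition \ref{projection}.

For (2), suppose that $\phi\models\phi'$, and let $\tau$ be the set of symbols occurring in both sentences. No $\tau$-structure has both an expansion satisfying $\phi$ and an expansion satisfying $\neg\phi'$. By Corollary \ref{sound} and Proposition \ref{projection}, the sentences $\phi^\circ$ and $(\neg\phi')^\circ$ are chain-independent, so for them $\PCc=\PC$. Theorem \ref{separation} now gives a $\tau$-sentence $\psi$ with $\phi\models\psi\models\phi'$.

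For (3), we have just seen that each $\phi^\circ$ is chain-independent. Conversely, if $\phi\in\LL_{\lambda^+\lambda}$ is chain-independent, apply Theorem \ref{separation} to $\phi$ and $\neg\phi$, with $\tau$ the signature of $\phi$.
\end{proof}

\begin{rmk}
The logic $\LL^d_{\lambda^+\lambda}$ has the usual regularity properties. It is closed under negation, conjunctions of size $\lambda$ and first order quantification by definition. Formulas without free deferred variables can be substituted for relation symbols, since this does not affect polarities. Closure under relativization follows from (3), because a chain on $M$ induces a chain on $M^P$. Keeping the predicate $P$ in the proof of (2) also separates disjoint projective classes whose definitions use additional sorts.
\end{rmk}

The classical argument of López-Escobar \cite{LE} now applies at $\lambda$. Let $|\tau|\leq\lambda$, and consider the $\tau$-structures with universe $\lambda$. The \emph{$\lambda^+$-Borel} sets are generated from the sets $\{M:\bar a\in R^M\}$ by complements and unions of size $\leq\lambda$.

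\begin{cor}
A set of $\tau$-structures on $\lambda$ is $\lambda^+$-Borel and closed under isomorphism if and only if it is defined by a sentence of $\LL^d_{\lambda^+\lambda}$.
\end{cor}

\begin{proof}
Fix a chain $(\lambda_n)_{n<\omega}$ of cardinals below $\lambda$ with union $\lambda$. A sentence $\phi$ holds in $M$ iff $\phi^\circ$ holds in $(M,(\lambda_n)_n)$. There each quantifier ranges over at most $\lambda$ tuples, so the set defined is $\lambda^+$-Borel.

Conversely, a $\lambda^+$-Borel set is described by a quantifier-free sentence $\eta(\bar c)$ of $\LL_{\lambda^+\omega}$ in new constants $\bar c=(c_i)_{i<\lambda}$. Let $\zeta(\bar c)$ say that $\bar c$ lists the universe without repetition. If the set is closed under isomorphism, then $\zeta(\bar c)\wedge\eta(\bar c)\models\zeta(\bar d)\to\eta(\bar d)$ for a second list $\bar d$ of new constants. An interpolant defines the set.
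\end{proof}

\section{Expressive power of deferred logic}\label{secexp}

\subsection{Game-syntax equivalence}

Fix $\beta,\theta<\kappa$ and a signature $\tau$ of size $<\kappa$. Put
\[
\mu=\theta+|\tau|,\qquad\delta=2\cdot\beta,\qquad\lambda=\beth_{\delta+\omega}(\mu).
\]
Then $\lambda$ is a strong limit cardinal of countable cofinality, and $\lambda<\kappa$.

We need the usual back-and-forth formulas. For a $\tau$-structure $M$ and a finite concatenation $\bar a$ of $\theta$-tuples from $M$, let $\sigma^\alpha_{M,\bar a}(\bar x)$ be the conjunction of all literals satisfied by $\bar a$ and of
\[
\bigwedge_{\alpha'<\alpha}\Bigl(\bigwedge_{\bar b\in M^\theta}\exists\bar y\,\sigma^{\alpha'}_{M,\bar a\bar b}(\bar x,\bar y)\ \wedge\ \forall\bar y\bigvee_{\bar b\in M^\theta}\sigma^{\alpha'}_{M,\bar a\bar b}(\bar x,\bar y)\Bigr).
\]
By induction, $M\models\sigma^\alpha_{M,\bar a}[\bar a]$, and there are at most $\beth_{\alpha+1}(\mu)$ such formulas as $M$ and $\bar a$ vary. Hence the sentences $\sigma_M:=\sigma^\delta_{M,\emptyset}$ belong to $\LL_{\lambda^+\lambda}$, and there are fewer than $\lambda$ of them.

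\begin{lem}\label{twochains}
Suppose that a $\tau$-structure $A$ carries chains $\CC$ and $\CC'$ with $(A,\CC)\models\sigma_M$ and $(A,\CC')\models\sigma_N$. Then II wins $\DG^\beta_\theta(M,N)$.
\end{lem}

\begin{proof}
Call a partial isomorphism from $M$ to $A$ \emph{$\alpha$-good} if it has the form $\bar a\mapsto\bar c$ with $(A,\CC)\models\sigma^\alpha_{M,\bar a}[\bar c]$. The empty map is $\delta$-good. For $\alpha'<\alpha$, an $\alpha$-good map has an $\alpha'$-good extension whose domain includes any prescribed subset of $M$ of size $\leq\theta$. It also has one whose range includes any prescribed $\CC$-bounded subset of $A$ of size $\leq\theta$. The same applies to $N$ and $\CC'$. For $c\in A$, let $\lev(c)$ be the least $n$ with $c\in C_n\cap C'_n$.

When the clock is $\alpha$, player II keeps $(2\cdot\alpha)$-good maps $f$ from $M$ to $A$ and $g$ from $N$ to $A$. Both are initially empty. Suppose that I plays $\alpha'<\alpha$ and $B$ in round $n$. The set
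\[
Z=\{c\in\ran(f)\cup\ran(g):\lev(c)\leq n\}
\]
has size $\leq\theta$ and is bounded in both chains. Since $2\cdot\alpha'+1<2\cdot\alpha$, she can extend each map twice. She obtains $(2\cdot\alpha')$-good maps $f'$ and $g'$ with
\[
B\subseteq\dom(f')\cup\dom(g'),\qquad Z\subseteq\ran(f')\cap\ran(g').
\]
She plays the partial isomorphism $(g')^{-1}\circ f'$. Each new $a\in\dom(f')$ receives height $\lev(f'(a))+1$, each new $b\in\dom(g')$ receives height $\lev(g'(b))+1$, and the old heights are lowered as the rules require.

Suppose that $a\in M$ has height $0$ after round $n$. Then $a$ received its height in an earlier round, and $\lev(f(a))\leq n$. So $f(a)\in Z$, and $a$ is in the domain of the map played. The same argument applies in $N$. Hence her moves are always legal.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
For every $\kappa=\beth_\kappa$,
\[
\LL^d_\kappa\equiv\LL^1_\kappa.
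\]
\end{thm}

\begin{proof}
One inequality is Corollary \ref{sound}. For the other, let $\KK$ be a $\tau$-sentence of $\LL^1_\kappa$, witnessed by $\beta$ and $\theta$, and let $\lambda$ be as above. Put
\[
\Sigma=\{\sigma_M:M\in\KK\},\qquad\Sigma'=\{\sigma_N:N\notin\KK\}.
\]
If $M\in\KK$ and $N\notin\KK$, then II does not win $\DG^\beta_\theta(M,N)$. By Lemma \ref{twochains}, Theorem \ref{separation} applies to $\sigma_M$ and $\sigma_N$. So for all $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$ there is a $\tau$-sentence $\psi_{\sigma,\sigma'}$ of $\LL^d_{\lambda^+\lambda}$ with $\sigma\models\psi_{\sigma,\sigma'}$ and $\sigma'\models\neg\psi_{\sigma,\sigma'}$. Consider
\[
\bigvee_{\sigma\in\Sigma}\ \bigwedge_{\sigma'\in\Sigma'}\psi_{\sigma,\sigma'}.
\]
This is a sentence of $\LL^d_{\lambda^+\lambda}\subseteq\LL^d_\kappa$. A structure $M\in\KK$ satisfies the disjunct indexed by $\sigma_M$. A structure $N\notin\KK$ fails the conjunct indexed by $\sigma_N$ in every disjunct. So the sentence defines $\KK$.
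\end{proof}

By Theorem \ref{interpolation}(3), it follows that $\LL^1_\kappa$ is also equivalent to the chain-independent part of $\LL_{\kappa\kappa}$. The same proof gives a game characterization that involves no transitive closure.

\begin{cor}[Game-syntax correspondence]\label{gamesyntax}
For structures $M$ and $N$ in a signature of size $<\kappa$, the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ satisfy the same sentences of $\LL^d_\kappa$, or equivalently of $\LL^1_\kappa$.
\item Player II wins $\DG^\beta_\theta(M,N)$ for all $\beta,\theta<\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{invariance} gives (2)$\Rightarrow$(1). If II does not win some $\DG^\beta_\theta(M,N)$, then Lemma \ref{twochains} and Theorem \ref{separation} give a sentence true in $M$ and false in $N$.
\end{proof}

In \cite{KV}, condition (2) is assumed for simplicity in place of (1). The corollary shows that this loses no generality.

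\subsection{Failure of transitivity}

For fixed parameters, the transitive closure does make a difference.

\begin{prop}\label{nontrans}
For $\theta\geq\cont$, the relation ``II wins $\DG^{\omega+1}_\theta(M,N)$'' is not transitive, even on structures of size $\cont$ in a countable signature.
\end{prop}

\begin{proof}
We first observe that II wins this game if each structure is the union of an increasing $\omega$-sequence of substructures that embed in the other. Say that I begins in $M=\bigcup_nM^{(n)}$. She plays the empty map, and gives each element $a$ he played the height $1+\min\{n:a\in M^{(n)}\}$. His next clock is a natural number $r$. She then plays an embedding of $M^{(r)}$ into $N$, and gives height $r+1$ to all elements that have no height yet. At most $r$ rounds remain, so she never has to extend this map.

Let $Z=\omega\times\omega^\omega$. For $n\geq1$ and $m<\omega$, let
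\[
Z_n=\{(k,f)\in Z:k<n\},\qquad Z_{n,m}=\{(k,f)\in Z_n:f(n)\leq m\}.
\]
Equip $Z$ with unary predicates for the conditions $k=i$ and $f(i)=j$, for $i,j<\omega$. Distinct points satisfy different sets of predicates. We form disjoint unions of copies of subsets of $Z$, with an equivalence relation whose classes are the copies. Let $M_2$ consist of $\aleph_0$ copies of each $Z_{n,m}$. Obtain $M_1$ from $M_2$ by adding $\aleph_0$ copies of each $Z_n$, and $M_0$ from $M_1$ by adding one copy of $Z$.

Shrinking the copy of $Z$ to $Z_n$ gives substructures of $M_0$ that embed in $M_1$ and increase to $M_0$. Shrinking each copy of each $Z_n$ to $Z_{n,m}$, for $m=0,1,\dots$, gives substructures of $M_1$ that embed in $M_2$ and increase to $M_1$. As $M_2\subseteq M_1\subseteq M_0$, player II wins on $(M_0,M_1)$ and on $(M_1,M_2)$.

Suppose that she wins on $(M_0,M_2)$. Let I play the copy of $Z$ with clock $\omega$, and let $B_j$ be the set of its points that receive height $\leq j$. He can continue for $j$ more rounds, so $B_j$ embeds in $M_2$. Therefore $B_j\subseteq Z_{n_j,m_j}$ for some $n_j$ and $m_j$. The sets $B_j$ increase to $Z$, so $n_j\to\infty$. We can thus choose $f\in\omega^\omega$ with $f(n_j)>m_j$ for all $j$. Then $(0,f)$ lies in no $B_j$, a contradiction.
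\end{proof}

\subsection{Failure of the Union Lemma}

For a logic $\LL\leq\LL^1_\kappa$, write $M\preceq_\LL N$ if $M\subseteq N$ and $(M,\bar a)\equiv_\LL(N,\bar a)$ for all $\bar a\in M^{<\kappa}$. By Theorem \ref{main}, the relation $M\preceq_{\LL^1_\kappa}N$ says that the inclusion preserves all formulas of $\LL^d_\kappa$ without free deferred variables.

Shelah proved that the union of an $\LL_{\kappa\kappa}$-elementary $\omega$-chain is $\LL^1_\kappa$-equivalent to its members (\cite{Sh}; see also \cite{KV}). We show that the hypothesis cannot be weakened to $\LL^1_\kappa$-elementarity.

\begin{thm}\label{nounion}
There is a chain $N_0\preceq_{\LL^1_\kappa}N_1\preceq_{\LL^1_\kappa}\cdots$ in a countable signature such that
\[
N_0\not\equiv_\LL\bigcup_{n<\omega}N_n
\]
for every logic $\LL$ with interpolation satisfying $\LL_{\cont^+\omega}\leq\LL\leq\LL^1_\kappa$. In particular, the Union Lemma fails for every such $\LL$, and for $\LL^1_\kappa$.
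\end{thm}

The structures are bipartite graphs with edge relation $R$ between sets $X$ and $Y$, where $Y$ is partitioned into sets $Y_m$, $m<\omega$. The signature is $\{R,X\}\cup\{Y_m:m<\omega\}$.

\begin{de}
A \emph{labelled graph} is such a graph together with labels $f_x\in\omega^\omega$ for $x\in X$ and $k_y\in\omega$ for $y\in Y$, satisfying
\[
R(x,y)\text{ and }y\in Y_m\implies f_x(m)\leq k_y.
\]
The labels are not part of the signature. A labelled graph is \emph{$n$-rich} if the following hold for every set $E$ of fewer than $\kappa$ vertices.
\begin{enumerate}
\item[(R1)] Let $U\subseteq E\cap Y$. Let $f\in\omega^\omega$ vanish on $\{0,\dots,n\}$ and satisfy $f(m)\leq k_y$ for all $m$ and all $y\in U\cap Y_m$. Then some $x\in X\setminus E$ has label $f$ and has $U$ as its set of neighbours in $E$.
\item[(R2)] Let $U\subseteq E\cap X$ and $m,k<\omega$, with $f_x(m)\leq k$ for all $x\in U$. Then some $y\in Y_m\setminus E$ has label $k$ and has $U$ as its set of neighbours in $E$.
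\end{enumerate}
\end{de}

An $n$-rich graph is also $(n+1)$-rich. Each single requirement can be met by adding one vertex. Meeting all current requirements $\kappa^+$ times in succession shows that every labelled graph has an $n$-rich extension in which the labels of all new vertices of $X$ vanish on $\{0,\dots,n\}$.

\begin{lem}\label{rich}
Let $M$ and $N$ be $n$-rich, and let $C$ be a common induced labelled subgraph of size $<\kappa$, possibly empty. Then $(M,c)_{c\in C}\equiv_{\LL^1_\kappa}(N,c)_{c\in C}$.
\end{lem}

\begin{proof}
In either graph, put $\lev(x)=\max_{m\leq n}f_x(m)$ for $x\in X\setminus C$, and let all other vertices have level $0$. Call a partial isomorphism $\pi$ from $M$ to $N$ \emph{tame} if:
\begin{itemize}
\item $|\pi|<\kappa$ and $\pi$ extends the identity on $C$;
\item for every $m>n$, it preserves $f_x(m)$ for $x\in X$ and $k_y$ for $y\in Y_m$;
\item the levels of the vertices in $\fld(\pi)$ have a finite bound.
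\end{itemize}

Let $\pi$ be tame, and let $B$ be a set of fewer than $\kappa$ vertices such that the levels in $B\cup\fld(\pi)$ are at most $K<\omega$. We extend $\pi$ to a tame map whose field includes $B$. We add one vertex at a time and take unions at limits. Each partner chosen will have level $0$, so the bound $K$ is kept. By symmetry, consider a vertex of $M\setminus\dom(\pi)$. Let $E=\ran(\pi)$, and let $U$ be the image of its set of neighbours in $\dom(\pi)$.
\begin{itemize}
\item If the vertex is $x\in X$, apply (R1) to the function obtained from $f_x$ by changing its values at $0,\dots,n$ to $0$. The required inequalities are trivial for $m\leq n$ and follow from tameness for $m>n$.
\item If it is $y\in Y_m$ with $m>n$, apply (R2) with $k=k_y$. The inequalities again follow from tameness.
\item If it is $y\in Y_m$ with $m\leq n$, apply (R2) with $k=\max\{k_y,K\}$. A neighbour $x\in C$ has $f_{\pi(x)}(m)=f_x(m)\leq k_y$, and any other neighbour $x\in\dom(\pi)$ has $f_{\pi(x)}(m)\leq K$.
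\end{itemize}

Now let $\beta,\theta<\kappa$. Consider the state with clock $\beta$, the identity map on $C$, and height $0$ on both copies of $C$. In round $r$ from this state, II extends her map to a tame one covering all vertices of level $\leq r$ played so far. She gives height $\lev(a)\monus r$ to each vertex $a$ that has been played or lies in the field of her map. These moves are legal, so the state is winning. Lemma \ref{invariance} and Theorem \ref{main} give the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nounion}]
Let $N_0$ be $0$-rich, with $f_x(0)=0$ for all $x\in X$. Given $N_n$, add a vertex $c_n\in Y_n$ with label $0$, adjacent to exactly those $x\in X^{N_n}$ with $f_x(n)=0$. Extend the result to an $(n+1)$-rich graph $N_{n+1}$ in which the labels of all new vertices of $X$ vanish on $\{0,\dots,n+1\}$. Both $N_n$ and $N_{n+1}$ are $(n+1)$-rich, so $N_n\preceq_{\LL^1_\kappa}N_{n+1}$ by Lemma \ref{rich}.

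Let $N_\omega=\bigcup_nN_n$. A vertex $x\in X$ that first appears in $N_n$ has $f_x(n)=0$, and so is adjacent to $c_n$. Thus $N_\omega$, with the $c_n$ as constants, satisfies
\[
\phi_0:=\bigwedge_{n<\omega}Y_n(c_n)\ \wedge\ \forall x\Bigl(X(x)\to\bigvee_{n<\omega}R(x,c_n)\Bigr).
\]
Let $M$ be a $0$-rich graph containing a vertex $d_f\in X$ with label $f$ for every $f\in\omega^\omega$. Lemma \ref{rich} with $C=\emptyset$ gives $M\equiv_{\LL^1_\kappa}N_0$. With the $d_f$ as constants, $M$ satisfies
\[
\phi_1:=\bigwedge_{f\in\omega^\omega}X(d_f)\ \wedge\ \bigwedge_{n<\omega}\forall y\Bigl(Y_n(y)\to\bigvee_{k<\omega}\ \bigwedge_{f\,:\,f(n)>k}\neg R(d_f,y)\Bigr),
\]
as witnessed by $k=k_y$.

Both sentences belong to $\LL_{\cont^+\omega}$, and $\phi_0\models\neg\phi_1$. Indeed, in a model of both, let $k_n$ witness the disjunction in $\phi_1$ for $y=c_n$, and let $f(n)=k_n+1$. Then $d_f$ is adjacent to no $c_n$, contrary to $\phi_0$.

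Let $\psi\in\LL$ be an interpolant. It is a sentence in the signature of the graphs, true in $N_\omega$ and false in $M$. Since $\LL\leq\LL^1_\kappa$, it is also false in $N_0$. Finally, $\LL^1_\kappa$ is itself such a logic: its interpolation property, due to Shelah \cite{Sh}, also follows from Theorems \ref{interpolation} and \ref{main}.
\end{proof}

Cartagena logic has the Union Lemma and lacks interpolation \cite{KVV}. Theorem \ref{nounion} shows that no logic between it and $\LL^1_\kappa$ has both properties.

\section*{Further work}

We leave three questions open. The Invariance Lemma uses the closure of $\omega^2$ under $\gamma\mapsto\omega+\gamma$, whereas the Separation Theorem does not. Which logics arise if debts are bounded by $\omega\cdot k$ for a fixed $k$? Next, Proposition \ref{nontrans} concerns the clock $\omega+1$. For a given $\theta$, are there arbitrarily large $\beta$ for which $\DG^\beta_\theta$ is transitive? Finally, does $\LL^d_{\lambda^+\lambda}$ have a Lindström-type characterization that does not mention chain models?

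\end{document}
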